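\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\D}{\mathrm d}
\newcommand{\E}{\mathrm e}
\newcommand{\tr}{{}^t}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Unitarization of Radon transforms for arbitrary affine groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

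\begin{abstract}
We determine when a Radon transform that is covariant under a group $\R^d\rtimes K$ can be filtered into an isometry intertwining the quasi-regular representations. The closed matrix group $K$ is arbitrary, and neither irreducibility nor closability is assumed. For planes of any dimension, such a filter exists as soon as there is any intertwining isometry at all, and this becomes a geometric criterion when $K$ admits wavelets or is algebraic. Analogous results hold for curved families and for Gelfand pairs, but not for all locally compact groups.
\end{abstract}

\keywords{Radon transform; shearlets; wavelets; dual pairs}

\maketitle

\section{Introduction}

Wavelet transforms and Radon transforms both come from the geometry of affine maps, and for shearlets the connection between them is exact. Bartolucci, De Mari, De Vito and Odone \cite{BDDO} proved that the Radon transform over hyperplanes, followed by a fractional derivative in the offset variable, extends to a unitary operator $\cQ$ such that
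\begin{equation}\label{source}
\cQ\,S_{b,s,a}=(V_{s,a}\otimes W_{n(v)\cdot b,a})\,\cQ .
\end{equation}
Here $S$ is the representation on $L^2(\R^d)$ associated with a shearlet dilation group. The product of wavelet-type representations on the right is the quasi-regular representation of the same group on the space of hyperplanes.

In this paper we characterize the affine groups and the homogeneous families of submanifolds for which a formula of this kind holds. One condition is plainly necessary: the first representation must be contained in the second. The best statement one can hope for is that there is no other obstruction.

For planes this statement is true, and we describe this case first. Let $K$ be any closed subgroup of ${\rm GL}(d,\R)$ and let $M$ be the $K$-orbit of a $p$-dimensional subspace of $\R^d$. The group $G=\R^d\rtimes K$ acts transitively on the set $\Xi$ of affine planes parallel to a member of $M$. Denote by $\pi$ and $\hat\pi$ its quasi-regular representations on $L^2(\R^d)$ and $L^2(\Xi)$, and by $\cR$ the operator of integration over these planes. A \emph{unitarization} of $\cR$ is an isometry $\cQ=\cI\cR$ such that
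\[
\cQ\,\pi(g)=\hat\pi(g)\,\cQ,\qquad g\in G,
\]
where $\cI$ is a non-negative Fourier multiplier in the offset variable, which may depend on the direction of the plane. Let $M_\omega$ be the set of members of $M$ orthogonal to the frequency $\omega$. We prove the following.
\begin{enumerate}[a)]
\item For every $K$ and $M$, a unitarization exists if and only if $\pi$ is contained in $\hat\pi$.
\item If $K$ admits a continuous wavelet transform, it exists if and only if $M_\omega\ne\emptyset$ for almost every $\omega$.
\item If $K$ is algebraic, it exists if and only if, for almost every $\omega$, the elements of the stabilizer of $\omega$ that have positive eigenvalues fix a component of $M_\omega$ pointwise.
\item A surjective unitarization exists if and only if almost every $M_\omega$ is a single point.
\end{enumerate}
Formula \eqref{source} is an instance of d). Our main result, Theorem~\ref{main}, extends a) to the Radon transform defined by any closed subgroup of $G$ and any invariant Radon measure, and it describes all the unitarizations. For curved families, $\hat\pi$ must be replaced by the subrepresentation that $\cR$ reaches, as the example of a light cone shows.

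The closest earlier result is due to Alberti, Bartolucci, De Mari and De Vito \cite{ABDD,ABDD2}. They unitarize the Radon transform of a dual pair under the following assumptions: $\pi$ is irreducible, the measures are relatively invariant and compatible, and $\cR$ is a closable operator into $L^2(\Xi)$ on a non-trivial invariant domain. They ask what can be done without irreducibility. Horocycles on trees and on symmetric spaces were then treated case by case \cite{BDM1,BDM2}, following Helgason \cite{Hel}. Theorem~\ref{main} needs none of the three assumptions. It is new even for shearlet groups: we unitarize an X-ray transform for which no non-zero $f\in L^1\cap L^2$ has $\cR f\in L^2(\Xi)$. In the original setting of \cite{ABDD} we also give a necessary and sufficient condition that is valid for all groups. We show that it reduces to containment for Gelfand pairs, and that it does not do so in general.

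Plancherel formulae for families of planes are classical \cite{Sol,AGGO}; the issue here is to obtain isometry and equivariance together. Our tools are Mackey's analysis of semidirect products and the commutation argument behind Godement's Plancherel theorem. We also use a recurrence argument going back to Furstenberg (see \cite{Zim}) and, as in \cite{ABDD}, the polar decomposition of semi-invariant operators \cite{DM}.

Section~\ref{prelim} introduces the transforms and proves a general Fourier slice theorem. Section~\ref{results} contains the main theorem and its consequences, and Section~\ref{other} deals with groups that are not affine.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
We write $\wh f(\omega)=\int f(x)\E^{-2\pi i\omega\cdot x}\D x$. We fix a closed subgroup $K$ of ${\rm GL}(d,\R)$ with left Haar measure $\D k$. The group $G=\R^d\rtimes K$ acts on $\R^d$ by $(b,k)[x]=b+kx$, and on $L^2(\R^d)$ by
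\[
\wh{\pi(b,k)f}(\omega)=|\det k|^{1/2}\E^{-2\pi ib\cdot\omega}\wh f(\tr k\omega).
\]
The dual action is $k.\omega=\tr k^{-1}\omega$, and $K_\omega$ is the stabilizer of $\omega$. A lower star denotes the image of a measure. A representation is \emph{contained} in another if it is unitarily equivalent to a subrepresentation of it.

Given a unitary representation of the translations, we write it as $\E^{-2\pi ib\cdot D}$ and define $a(D)$ by the spectral theorem. Convolution with $\varphi\in L^1(\R^d)$ is then $\wh\varphi(D)$. The spectral measure of a vector $F$ is $\mu_F(B)=\|1_B(D)F\|^2$.

\subsection{The Radon transform}
Let $H$ be a closed subgroup of $G$, put $\Xi=G/H$, and let $K_1$ be the closure of the group of linear parts of $H$. Let $m$ be a non-zero positive Radon measure on $\R^d$ such that
\begin{equation}\label{measure}
\int f(b+kx)\,\D m(x)=\gamma(k)^{-1}\int f(x)\,\D m(x),\qquad (b,k)\in H,
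\end{equation}
for a continuous positive character $\gamma$ of $K_1$. In Helgason's setting $m$ is an invariant measure on a closed orbit of $H$, and $\gamma=1$. We let $\gamma$ depend only on the linear part so that the transform commutes with translations. Attenuated transforms are therefore not considered.

Put $G_1=\R^d\rtimes K_1$ and $Z=G_1/H$. By \eqref{measure}, the formula
\[
\cR_1f(gH)=\gamma(k)\int f(g[x])\,\D m(x),\qquad g=(b,k)\in G_1,
\]
defines a function on $Z$ wherever the integral converges. It satisfies
\begin{equation}\label{cov}
\cR_1(f\circ g^{-1})(z)=\gamma(k)\,\cR_1f(g^{-1}.z),\qquad g=(b,k)\in G_1 .
\end{equation}
As signals we take the functions whose decay offsets the growth of $m$. With $\Lambda(r)=1+\sup_{|x|\le r}m(\{x':|x'-x|\le1\})$, set
\[
\cT=\Bigl\{f\in L^2(\R^d):\int|f(x)|\Lambda(c|x|)\,\D x<+\infty\ \text{ for all }c>0\Bigr\}.
\]
This space contains $C_c(\R^d)$. It contains the Schwartz space if $m$ is tempered, and it equals $L^1\cap L^2$ if $\Lambda$ is bounded. The following lemma is proved in the Appendix.

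\begin{lemma}\label{basic}
\begin{enumerate}[\rm(i)]
\item There are a smooth positive measure $\D z$ on $Z$ and a positive character $\beta$ of $K_1$ such that each $(b,k)\in G_1$ multiplies volumes by $\beta(k)$.
\item The space $\cT$ is stable under convolution and under affine changes of variables. For $f,\varphi\in\cT$ we have $\cR_1(\varphi*f)=\varphi*\cR_1f$, and all the integrals involved converge absolutely almost everywhere.
\end{enumerate}
\end{lemma}

Thus $G_1$ acts unitarily on $L^2(Z)$ by $\pi_1(g)F(z)=\beta(k)^{-1/2}F(g^{-1}.z)$. Let $\Theta=K/K_1$, with a quasi-invariant measure $\D\theta$ and a Borel section $\kappa:\Theta\to K$. We identify $\Theta\times Z$ with $\Xi$ by $(\theta,z)\mapsto\kappa(\theta).z$ and use the measure $\D\theta\,\D z$. The \emph{Radon transform} of $f\in\cT$ is
\begin{equation}\label{radon}
\cR f(\theta,z)=\cR_1(f\circ\kappa(\theta))(z).
\end{equation}
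Other choices of $\kappa$ and $\D\theta$ amount to multiplying $\cR f$ by a positive function of $\theta$, which will be immaterial.

Put $c(k,\theta)=\kappa(\theta)^{-1}k\,\kappa(k^{-1}\theta)\in K_1$ and let $r_k$ be the density of $k_*\D\theta$. In these coordinates the quasi-regular representation on $L^2(\Xi)$ is
\begin{equation}\label{pihat}
\hat\pi(b,k)F(\theta,\cdot)=r_k(\theta)^{1/2}\,\pi_1\bigl(\kappa(\theta)^{-1}b,\,c(k,\theta)\bigr)F(k^{-1}\theta,\cdot).
\end{equation}

\begin{example}[Planes]
Let $E$ be a subspace with stabilizer $K_E$, let $H=E\rtimes K_E$, and let $m$ be Lebesgue measure on $E$. Then $\Theta$ is the orbit $M$ of $E$, $Z=\R^d/E$, $\cT=L^1\cap L^2$, and
\[
\cR f(\theta,z)=\int_Ef\bigl(\kappa(\theta)(z+x)\bigr)\,\D x .
\]
If $K$ is a shearlet dilation group, $E=e_1^\perp$ and $\kappa$ takes values in the shears, this is the affine Radon transform of \cite{BDDO}, and \eqref{pihat} is the representation on the right of \eqref{source}.
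\end{example}

\subsection{The Fourier slice theorem}
The measure $m$ need not have a Fourier transform, so we construct a substitute. Let
\[
\cA=\{f\in\cT:\cR_1f\in L^2(Z)\},\qquad
\Omega=\{\eta\in\R^d:\wh f(\eta)\ne0\text{ for some }f\in\cA\}.
\]
The set $\Omega$ is open, and by \eqref{cov} it is invariant under the dual action of $K_1$. Here $D$ refers to the translations on $L^2(Z)$.

\begin{proposition}[Fourier slice theorem]\label{slice}
There are a unique Radon measure $\nu$ on $\Omega$ and a unique isometry $J:L^2(\Omega,\nu)\to L^2(Z)$ such that
\begin{equation}\label{J}
J(au)=a(D)Ju,\qquad J\wh f=1_\Omega(D)\cR_1f
\end{equation}
for all bounded Borel functions $a$, all $u\in L^2(\nu)$ and all $f\in\cA$. With $\delta(k)=|\det k|\gamma(k)^{-1}\beta(k)^{-1/2}$, we have
\begin{equation}\label{Jcov}
\pi_1(b,k)Ju=J\bigl(\delta(k)\E^{-2\pi ib\cdot\eta}u(\tr k\eta)\bigr),\qquad(b,k)\in G_1 .
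\end{equation}
In particular, $\nu$ is relatively invariant under $K_1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{basic},
\begin{equation}\label{commute}
\wh g(D)\cR_1f=\cR_1(g*f)=\wh f(D)\cR_1g,\qquad f,g\in\cA .
\end{equation}
Partition $\Omega$ into countably many Borel sets $B_n$, and choose $f_n\in\cA$ with $|\wh f_n|$ bounded away from zero on $B_n$. Define
\[
\nu=\sum_n1_{B_n}|\wh f_n|^{-2}\mu_{\cR_1f_n},\qquad
Ju=\sum_n\bigl(1_{B_n}u/\wh f_n\bigr)(D)\,\cR_1f_n .
\]
The second sum is orthogonal, so $J$ is an isometry, and the first identity in \eqref{J} is clear. Take $g=f_n$ in \eqref{commute} and apply $(1_{B_n}/\wh f_n)(D)$. This gives $1_{B_n}(D)\cR_1f=J(1_{B_n}\wh f)$. Summing over $n$ yields $\wh f\in L^2(\nu)$ and the second identity. Since each $\wh f$ is continuous, $\nu$ is locally finite on $\Omega$. Uniqueness holds because \eqref{J} determines every $|\wh f|^2\nu$, and the products $a\wh f$ span a dense subspace of $L^2(\nu)$.

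For $k=I$, \eqref{Jcov} is a case of \eqref{J}. For $b=0$ we use $\pi_1(k)a(D)=a(\tr kD)\pi_1(k)$ together with
\[
\pi_1(k)\cR_1f=\gamma(k)^{-1}\beta(k)^{-1/2}\cR_1(f\circ k^{-1}).
\]
The Fourier transform of $f\circ k^{-1}$ is $|\det k|\wh f(\tr k\eta)$, so \eqref{Jcov} holds for $u=a\wh f$. Taking norms when $u$ is the indicator of a subset of some $B_n$ shows that $\nu$ is relatively invariant. Hence \eqref{Jcov} extends to all $u$ by continuity.
\end{proof}

\begin{example}[Planes, spheres and cylinders]
Suppose that the linear parts of $H$ form a closed group and that $H\cap\R^d$ is a subspace $E$. Then $Z=\R^d/E$, and $m$ is the product of Lebesgue measure on $E$ with a measure $\dot m$ on $Z$. Suppose also that $\dot m$ has compact support. Then $C_c(\R^d)\subset\cA$, so $\Omega=\R^d$. The Fourier transform of $\cR_1f$ is the function $\wh f\,\overline{\wh{\dot m}}$ on $E^\perp$, so $\nu=|\wh{\dot m}|^2\D\eta$ on $E^\perp$. Since $\wh{\dot m}$ is analytic and not identically zero, $J$ is onto.
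\end{example}

\subsection{Filters}
Already for planes, $\cR_1f$ is integrable but need not be square-integrable. We therefore extend the domain of the multipliers. Let $a$ be a Borel function on $\Omega$, extended by zero. Given a measurable function $F$ on $Z$ and $F'\in1_\Omega(D)L^2(Z)$, we write $a(D)F=F'$ if the following holds for every $g\in\cA$: the convolution $g*F$ converges absolutely almost everywhere, it belongs to the domain of $a(D)$, and $a(D)(g*F)=g*F'$. This agrees with the usual meaning on the domain of $a(D)$. In the last example it also agrees with the usual meaning on $L^1(Z)$.

\begin{lemma}\label{filter}
Let $f\in\cT$. Then $a(D)\cR_1f$ exists if and only if $a\wh f\in L^2(\nu)$, and in that case it equals $J(a\wh f)$.
\end{lemma}

\begin{proof}
For $g\in\cA$ we have $g*\cR_1f=\cR_1(g*f)=f*\cR_1g\in L^2(Z)$, so $g*f\in\cA$. By \eqref{J}, the definition requires that $a\wh f\wh g\in L^2(\nu)$ and $\wh g(D)F'=J(a\wh f\wh g)$ for all $g\in\cA$. If $a\wh f\in L^2(\nu)$, then $F'=J(a\wh f)$ meets this requirement. Conversely, taking $g=f_n$ gives $1_{B_n}(D)F'=J(1_{B_n}a\wh f)$, and we sum over $n$.
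\end{proof}

Let $Y=\Theta\times\Omega$, with the measure $\D y=\D\theta\,\D\nu$, and define
\[
\Phi(\theta,\eta)=\tr\kappa(\theta)^{-1}\eta,\qquad
k^{-1}.(\theta,\eta)=\bigl(k^{-1}\theta,\tr c(k,\theta)\eta\bigr).
\]
The second formula defines a Borel action of $K$ on $Y$, and $\Phi(k.y)=k.\Phi(y)$. Let $\cJ={\rm I}\otimes J:L^2(Y)\to L^2(\Xi)$. By \eqref{pihat} and \eqref{Jcov},
\begin{equation}\label{onY}
\hat\pi(b,k)\cJ u=\cJ\bigl(\E^{-2\pi ib\cdot\Phi(y)}j_k(y)^{1/2}u(k^{-1}.y)\bigr),
\end{equation}
where $j_k(\theta,\eta)=r_k(\theta)\delta(c(k,\theta))^2>0$. Taking norms shows that $k_*\D y=j_k\,\D y$.

We denote by $\hat\pi_\cR$ the restriction of $\hat\pi$ to the range of $\cJ$. For planes, spheres and cylinders, $\hat\pi_\cR=\hat\pi$.

A \emph{filter} is a Borel function $a$ on $Y$. It acts by $\cI_aF(\theta,\cdot)=a(\theta,D)F(\theta,\cdot)$. The Fourier transform of $f\circ\kappa(\theta)$ is $|\det\kappa(\theta)|^{-1}\wh f(\Phi(\theta,\cdot))$. So Lemma~\ref{filter} gives, for $f\in\cT$,
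\begin{equation}\label{IR}
\cI_a\cR f=\cJ\bigl(q\cdot\wh f\circ\Phi\bigr),\qquad q=a/|\det\kappa|,
\end{equation}
and the left side exists in $L^2(\Xi)$ exactly when $q\cdot\wh f\circ\Phi\in L^2(Y)$.

\begin{defn}
A \emph{unitarization} of $\cR$ is an isometry $\cQ:L^2(\R^d)\to L^2(\Xi)$ that intertwines $\pi$ and $\hat\pi$ and agrees on $\cT$ with $\cI_a\cR$ for some filter $a\ge0$.
\end{defn}

\section{The Intertwining Theorem and its consequences}\label{results}

\subsection{The main theorem}

\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}[\rm(i)]
\item The Radon transform $\cR$ admits a unitarization.
\item The representation $\pi$ is contained in $\hat\pi_\cR$.
\item There is a positive measure $P$ on $Y$ such that
\begin{equation}\label{P}
P\ll\D y,\qquad\Phi_*P=\D\omega,\qquad k_*P=|\det k|\,P\quad(k\in K).
\end{equation}
\end{enumerate}
The unitarizing filters are exactly the functions $a=|\det\kappa|\,(\D P/\D y)^{1/2}$ with $P$ as in \eqref{P}. Every bounded operator intertwining $\pi$ and $\hat\pi_\cR$ is of the form $\cI_a\cR$ for a complex filter $a$. If $\pi$ is equivalent to $\hat\pi_\cR$, then the unitarization is unique and maps onto the range of $\cJ$.
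\end{theorem}

\begin{proof}
We use the Fourier transform and $\cJ$ to regard intertwining operators as maps from $L^2(\R^d,\D\omega)$ to $L^2(Y)$.

\emph{Translations.} Let $T$ be a bounded operator between these spaces that intertwines the translations. It also intertwines their spectral measures, so $T(\varphi u)=(\varphi\circ\Phi)Tu$ for all bounded Borel functions $\varphi$. Fix an everywhere positive Borel function $u_0\in L^2(\R^d)$ and put $q=Tu_0/(u_0\circ\Phi)$. Then
\begin{equation}\label{Tq}
Tu=q\cdot u\circ\Phi
\end{equation}
for $u=\varphi u_0$. Taking norms gives $\Phi_*(|q|^2\D y)\le\|T\|^2\D\omega$. Hence the right side of \eqref{Tq} is well defined and bounded on $L^2(\R^d)$, and \eqref{Tq} holds for all $u$.

Conversely, any $q$ satisfying such a bound defines by \eqref{Tq} an operator $T_q$ that intertwines the translations. It is an isometry if and only if
\begin{equation}\label{iso}
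\Phi_*(|q|^2\D y)=\D\omega .
\end{equation}
By \eqref{IR}, $T_q$ extends $\cI_a\cR$ for $a=|\det\kappa|\,q$. The operator determines $q$ almost everywhere, because there are countably many $f\in\cT$ whose Fourier transforms have no common zero.

\emph{Dilations.} Recall that $\Phi(k^{-1}.y)=\tr k\Phi(y)$. By \eqref{onY}, $T_q$ intertwines the actions of $k\in K$ if and only if
\begin{equation}\label{equiv}
|\det k|^{1/2}q(y)=j_k(y)^{1/2}q(k^{-1}.y)\qquad\text{for almost every }y .
\end{equation}
For $q\ge0$, conditions \eqref{iso} and \eqref{equiv} say exactly that $P=q^2\D y$ satisfies \eqref{P}. This proves that (i) and (iii) are equivalent, and it gives the descriptions of the filters and of the intertwining operators. By \eqref{IR}, (i) implies (ii).

\emph{Positivity.} Assume (ii), and let $T_q$ be an intertwining isometry. The coefficients in \eqref{equiv} are positive, so $|q|$ also satisfies \eqref{iso} and \eqref{equiv}. Hence $T_{|q|}$ is a unitarization.

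Finally, suppose that $T_q$ is unitary. Then $q\ne0$ almost everywhere, so $T_{|q|}=(|q|/q)T_q$ is unitary. If $T_{q'}$ is another unitarization, then $T_{|q|}^{-1}T_{q'}$ is an isometry commuting with translations. It is therefore multiplication by a unimodular function $s$, and $q'=|q|\,s\circ\Phi$. Since $q'\ge0$, we get $q'=|q|$.
\end{proof}

The next example shows that $\hat\pi_\cR$ cannot be replaced by $\hat\pi$ in general.

\begin{example}[The light cone]
Let $d=3$, $H=K={\rm O}(1,2)$ and
\[
\int f\,\D m=\sum_\pm\int_{\R^2}f(\pm|x'|,x')\,\frac{\D x'}{|x'|}.
\]
Then $\Xi=\R^3$, $\hat\pi=\pi$ and $\cR f=f*m$. The Fourier transform of $\E^{-\varepsilon|x'|}m$ at $(\eta_0,\eta')$ is
\[
4\pi\operatorname{Re}\bigl((\varepsilon+2\pi i\eta_0)^2+4\pi^2|\eta'|^2\bigr)^{-1/2}.
\]
As $\varepsilon\to0$ it tends to zero locally uniformly on $\{|\eta_0|>|\eta'|\}$. So $\cR$ annihilates the Schwartz functions with compact spectrum in that set, and it has no unitarization.
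\end{example}

\subsection{Admissible groups}
By \eqref{P}, a unitarization can exist only if the following \emph{covering condition} holds:
\begin{equation}\label{cover}
\Phi^{-1}(B)\text{ has positive measure for every Borel set }B\subset\R^d\text{ of positive measure.}
\end{equation}
We show that it suffices whenever there is a Borel function $\varphi\ge0$ with
\begin{equation}\label{calderon}
\int_K\varphi(\tr k\omega)\,\D k=1\qquad\text{for almost every }\omega .
\end{equation}
For $\varphi=|\wh\psi|^2$ this is the Calder\'on condition for an admissible wavelet $\psi$. So it holds for every dilation group that has a continuous wavelet transform, irreducible or not, and it also holds for compact groups. The groups satisfying \eqref{calderon} are characterized in \cite{Fuhr}.

\begin{theorem}\label{admissible}
If $K$ satisfies \eqref{calderon}, then $\cR$ admits a unitarization if and only if \eqref{cover} holds.
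\end{theorem}

\begin{proof}
Assume \eqref{cover}, and let $\mu$ be a probability measure equivalent to $\D y$. The absolutely continuous part of $\Phi_*\mu$ has a density $w$, which is positive almost everywhere by \eqref{cover}. Choose a Lebesgue null set $N$ that carries the singular part and outside which $0<w<\infty$. The measure $P_0=\bigl((1_{N^c}\varphi/w)\circ\Phi\bigr)\mu$ satisfies $\Phi_*P_0=\varphi\,\D\omega$. Put
\[
P=\int_K|\det k|^{-1}\,k_*P_0\,\D k .
\]
Then $P\ll\D y$, because $\D y$ is quasi-invariant. Left invariance of $\D k$ gives $l_*P=|\det l|P$ for $l\in K$. Finally, $\Phi_*k_*P_0=|\det k|\varphi(\tr k\omega)\D\omega$, so $\Phi_*P=\D\omega$ by \eqref{calderon}. Theorem~\ref{main} applies.
\end{proof}

If $\psi$ is an admissible wavelet and $\cQ=\cI_a\cR$ is a unitarization, then $\langle f,\pi(g)\psi\rangle=\langle\cI_a\cR f,\hat\pi(g)\cQ\psi\rangle$. The wavelet coefficients are thus computed from the Radon data, and every $f\in\cT$ is recovered by the weak integral
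\[
f=\int_G\langle\cI_a\cR f,\hat\pi(g)\cQ\psi\rangle\,\pi(g)\psi\;\D g,\qquad\D g=|\det k|^{-1}\D b\,\D k .
\]

\begin{corollary}
Suppose that $K$ has an open dual orbit $\cO$ of full measure with compact stabilizers. Then $\cR$ admits a unitarization if and only if $\nu(\cO\cap\Omega)>0$.
\end{corollary}

\begin{proof}
Any non-zero $\varphi\ge0$ in $C_c(\cO)$ satisfies \eqref{calderon} after normalization. Since $\Phi^{-1}(\cO)=\Theta\times(\cO\cap\Omega)$, the condition is necessary.

Conversely, let $B$ have positive measure. For each $\eta\in\cO$, the set $\{k:k.\eta\in B\}$ has positive Haar measure. By Fubini's theorem, so does $\{k:\nu(\tr kB\cap\Omega)>0\}$. This set is right $K_1$-invariant, so its image in $\Theta$ has positive measure. This is \eqref{cover}.
\end{proof}

\subsection{Planes}
Let $\cR$ be the transform over the planes parallel to a member of $M=K.E$. The map $(\theta,\eta)\mapsto(\kappa(\theta)E,\Phi(\theta,\eta))$ identifies $Y$, up to a null set, with the analytic manifold
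\[
\{(V,\omega):V\in M,\ \omega\in V^\perp\}.
\]
Under this identification $\D y$ is equivalent to a smooth positive measure, $\Phi$ is the second projection, and the fibres of $\Phi$ are the sets $M_\omega$.

By Sard's theorem, almost every $\omega$ is a regular value of $\Phi$, and then $M_\omega$ is an analytic manifold, possibly empty. The local normal form of submersions gives two further facts. First, \eqref{cover} holds if and only if $M_\omega\neq\emptyset$ for almost every $\omega$. Second, a measure $\int P_\omega\,\D\omega$, with $P_\omega$ a probability measure on $M_\omega$, is absolutely continuous if and only if almost every $P_\omega$ is absolutely continuous on $M_\omega$.

\begin{theorem}\label{planes}
\begin{enumerate}[\rm(i)]
\item For any $K$, the transform $\cR$ admits a unitarization if and only if $\pi$ is contained in $\hat\pi$. Under \eqref{calderon}, this holds if and only if $M_\omega\ne\emptyset$ for almost every $\omega$.
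\item For any $K$, there is a unitarization onto $L^2(\Xi)$ if and only if $M_\omega$ is a single point for almost every $\omega$.
\item Let $K$ be a real algebraic group. There is a unitarization if and only if, for almost every $\omega$, some connected component of $M_\omega$ is fixed pointwise by all the elements of $K_\omega$ whose eigenvalues are real and positive.
\end{enumerate}
\end{theorem}

\begin{proof}
Item (i) follows from Theorems~\ref{main} and~\ref{admissible}, since $\hat\pi_\cR=\hat\pi$.

(ii) Suppose that almost every fibre is a point. Then $\dim Y=d$ and $\Phi$ has a regular point. The critical set is analytic and $K$-invariant, and $K$ permutes the components of $Y$ transitively. Hence the critical set is negligible. So $\Phi$ is a bijection between conull sets that preserves null sets in both directions. The pull-back $P$ of $\D\omega$ satisfies \eqref{P} and has a positive density $q^2$, and $T_q$ is onto.

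Conversely, let $T_q$ be a surjective unitarization. Then $q>0$ almost everywhere, and almost every fibre is non-empty. Suppose that a regular value has two preimages. They have disjoint, relatively compact neighbourhoods $W,W'$ on which $\Phi$ is a submersion and such that $\Phi(W)=\Phi(W')$. Write $q1_W=T_qu$. Then $u=1$ almost everywhere on $\Phi(W)$ and $u=0$ almost everywhere on $\Phi(W')$, a contradiction.

(iii) Let $K_\omega^+$ be the closed subgroup generated by the elements of $K_\omega$ with positive eigenvalues. It is normal in $K_\omega$. It is also cocompact, by the Levi and Iwasawa decompositions of the algebraic group $K_\omega$. We regard measures on $M_\omega$ as measures on the Grassmannian of $p$-planes, where $p=\dim E$.

Let $P=\int P_\omega\,\D\omega$ satisfy \eqref{P}. By uniqueness of disintegration, for each $k$ we have $k_*P_\omega=P_{k.\omega}$ almost everywhere. A Borel map that is equivariant in this sense agrees almost everywhere with a strictly equivariant map on an invariant conull set \cite[Proposition~B.5]{Zim}. So for almost every $\omega$, the measure $P_\omega$ is absolutely continuous and $K_\omega$-invariant.

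Let $k\in K_\omega$ have positive eigenvalues. The same is true of its action on $\bigwedge^p\R^d$, so the Jordan form shows that $k^nV$ converges in the Grassmannian for every $V$. Therefore every recurrent point of $k$ is fixed. By Poincar\'e recurrence, $k$ fixes the support of $P_\omega$ pointwise. This support meets some component of $M_\omega$ in a set of positive measure. By analyticity, every such $k$ fixes that whole component.

Conversely, suppose that $K^+_\omega$ fixes a component of $M_\omega$. Take an absolutely continuous probability measure on that component and average it over the compact group $K_\omega/K_\omega^+$. This gives an absolutely continuous, $K_\omega$-invariant probability measure on $M_\omega$. It remains to choose these measures equivariantly.

Let $\Sigma$ be the set of pairs $(\omega,\mu)$ where $\omega$ is a regular value and $\mu$ is a probability measure on $M_\omega$ with these two properties. The set $\Sigma$ is $K$-invariant. It is Borel, because absolute continuity with respect to a Borel family of measures is a Borel condition, and $K_\omega$-invariance fails on a $\sigma$-compact set of pairs.

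The orbits of a real algebraic action are locally closed, so there is a Borel map $t:\R^d\to\R^d$ that selects one point from each dual orbit \cite[\S2.1, \S3.1 and Appendix~A]{Zim}. By the Jankov--von Neumann theorem, a Borel subset of a product of Polish spaces has a universally measurable section over its projection \cite[Theorem~18.1]{Kec}. We thus obtain universally measurable maps $\omega\mapsto k(\omega)$ and $t\mapsto\mu_t$ with $\omega=k(\omega).t(\omega)$ and $(t,\mu_t)\in\Sigma$.

On the projection of $\Sigma$, which is invariant and conull, put $P_\omega=k(\omega)_*\mu_{t(\omega)}$. For $l\in K$, the element $k(l.\omega)^{-1}l\,k(\omega)$ fixes $t(\omega)$, so $l_*P_\omega=P_{l.\omega}$. Hence $P=\int P_\omega\,\D\omega$ satisfies \eqref{P}.
\end{proof}

\begin{example}[Shearlet dilation groups]
These groups preserve the line $\R e_1$ and act freely and transitively on the dual orbit $\{\omega_1\ne0\}$ \cite{BDDO}. By Theorem~\ref{planes}, the transform associated with a subspace $E$ of any dimension admits a unitarization if and only if $e_1\notin E$.

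For $E=e_1^\perp$, in the coordinates of \cite{BDDO}, we have $\Phi(v,\tau)=\tau(1,v)$ and $P=|\tau|^{d-1}\D v\,\D\tau$. The filter is $|\tau|^{(d-1)/2}$. We recover \eqref{source} and see that its filter is the only possible one.
\end{example}

\begin{example}[The X-ray transform and Toeplitz shearlets]
Fix $\lambda\ne0$. Let $K$ consist of the products $\kappa(s)A_r$ with $s\in\R^2$ and $r\ne0$, where
\[
\kappa(s)=\begin{bmatrix}1&s_1&s_2\\0&1&s_1\\0&0&1\end{bmatrix},\qquad
A_r=r\operatorname{diag}(1,|r|^\lambda,|r|^{2\lambda}).
\]
For $E=\R e_3$ the space $\Xi$ consists of almost all lines in $\R^3$, and
\[
\omega=\Phi(s,\eta)=\bigl(\eta_1,\ \eta_2-s_1\eta_1,\ -s_2\eta_1-s_1(\eta_2-s_1\eta_1)\bigr).
\]
The function $u=\eta_2/(\eta_1|\eta_1|^\lambda)$ is $K$-invariant. The pair $(\omega,u)$ is a system of coordinates on $\{\eta_1\ne0\}$, with $\D\omega\,\D u=|\eta_1|^{1-\lambda}\D s\,\D\eta$. So for any probability density $\rho$ on $\R$, the measure $\rho(u)\D u\,\D\omega$ satisfies \eqref{P}, and
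\[
a(s,\eta)=|\eta_1|^{(1-\lambda)/2}\rho(u)^{1/2}
\]
is a unitarizing filter. On the other hand, for every non-zero $f\in L^1\cap L^2$,
\[
\int|\cR f|^2\,\D s\,\D z=\iint|\wh f(\omega)|^2|\omega_1|^{\lambda-1}\,\D u\,\D\omega=+\infty .
\]
The measure $\D s\,\D z$ is relatively invariant. Up to a constant it is the only such measure on $\Xi$, since the commutator subgroup of $G$ contains all translations and shears. So the approach of \cite{ABDD} is not available on any subspace of $L^1\cap L^2$.
\end{example}

\begin{example}[Obstructions]
Let $K={\rm SL}(d,\R)$ and $0<p<d-1$. For $\omega\neq0$, the group $K_\omega^+$ contains ${\rm SL}(\omega^\perp)$ and fixes no point of $M_\omega$. Similarly, let $K={\rm SO}(1,2)$ and let $M$ be the set of spacelike lines. When $\omega^\perp$ is a Lorentzian plane, its boosts move every point of $M_\omega$. In both cases \eqref{cover} holds, but no isometry intertwines $\pi$ and $\hat\pi$.
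\end{example}

\section{Beyond affine groups}\label{other}

We now adopt the setting of \cite{ABDD}. Let $\pi$ and $\hat\pi$ be unitary representations of a group $G$ on $\cH$ and $\hat\cH$. Let $\cR:\cD\to\hat\cH$ be a linear map on a dense invariant subspace $\cD\subset\cH$. We assume that $\cR$ is semi-invariant with weight $\chi$, that is, $\hat\pi(g)\cR\pi(g)^{-1}=\chi(g)\cR$ for a positive character $\chi$. We write $\cK$ for the closure of the range of $\cR$.

A \emph{semi-invariant unitarization} is an isometry that extends $\cI\cR$, where $\cI$ is a positive self-adjoint operator, semi-invariant with weight $\chi^{-1}$, whose domain contains $\cR\cD$. Such an isometry intertwines $\pi$ and $\hat\pi$. Its existence depends on the closability of $\cR^{-1}$, rather than that of $\cR$.

\begin{proposition}\label{abstract}
A semi-invariant unitarization exists if and only if
\begin{equation}\label{invclos}
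f_n\in\cD,\quad f_n\to f,\quad\cR f_n\to0\qquad\Longrightarrow\qquad f=0 .
\end{equation}
In that case it can be chosen with range in $\cK$.
\end{proposition}

\begin{proof}
Suppose that the isometry $\cQ$ extends $\cI\cR$, and let $f_n$ be as in \eqref{invclos}. Then $\cR f_n\to0$ and $\cI\cR f_n\to\cQ f$. Since $\cI$ is closed, $\cQ f=0$ and so $f=0$.

Conversely, \eqref{invclos} says that $\cR$ is injective and that $\cR^{-1}$ is closable as an operator from $\cK$ to $\cH$. Let $S=W|S|$ be the polar decomposition of its closure. By uniqueness of this decomposition, $|S|$ is semi-invariant with weight $\chi^{-1}$. Since $S$ has dense range, $W^*$ is an isometry. Put $\cI=|S|$ on $\cK$ and $\cI=0$ on $\cK^\perp$. Then $\cI\cR f=W^*S\cR f=W^*f$ for $f\in\cD$.
\end{proof}

The limits $f$ that occur in \eqref{invclos} form a closed invariant subspace $\mathcal N$. If $\cR$ is closable and non-zero, then $\mathcal N\ne\cH$. If moreover $\pi$ is irreducible, then $\mathcal N=0$. This recovers the existence theorem of \cite{ABDD}. In two large classes of examples, \eqref{invclos} reduces to containment.

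\begin{theorem}\label{gelfand}
In the above setting, assume one of the following.
\begin{enumerate}[\rm(a)]
\item $\cR$ is the transform \eqref{radon}, possibly multiplied by a positive function of $\theta$, and $\cD\subset\cT$.
\item $(G,K)$ is a second countable Gelfand pair, $H$ is a closed unimodular subgroup, $\cD=C_c(G/K)$, and $\cR:\cD\to L^2(G/H)$ is given by $\cR f(gH)=\int_Hf(ghK)\,\D h$.
\end{enumerate}
Then $\cR$ has a semi-invariant unitarization if and only if $\pi$ is contained in the restriction of $\hat\pi$ to $\cK$.
\end{theorem}

\begin{proof}
Necessity follows from Proposition~\ref{abstract}. For sufficiency we show that $\mathcal N=0$.

In case (a), put $\mathcal B=\cD$, $\cH_0=\cH$ and $\cK_0=\cK$. In case (b), let $\mathcal B$ be the commutative algebra $C_c(K\backslash G/K)$, and let $\cH_0$ and $\cK_0$ be the subspaces of $K$-fixed vectors in $\cH$ and $\cK$. Every non-zero closed invariant subspace of $L^2(G/K)$ meets $\cH_0$ non-trivially: smooth one of its elements, translate it so that it does not vanish at the origin, and average over $K$. Averaging over $K$ also commutes with $\cR$. So in both cases $\cR\mathcal B$ is dense in $\cK_0$, and it is enough to prove \eqref{invclos} for $f_n\in\mathcal B$.

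Convolutions by elements $g\in\mathcal B$ are commuting normal operators on $\cH_0\oplus\cK_0$. They are therefore given by bounded functions $\wh g$ with respect to a single spectral measure. An isometry $\cH\to\cK$ that intertwines the representations maps $\cH_0$ into $\cK_0$ and intertwines this spectral measure.

Let $f_n\to f$ and $\cR f_n\to0$. For $g\in\mathcal B$,
\[
f_n*\cR g=\cR(f_n*g)=g*\cR f_n\to0,
\]
so $\wh f_n\to0$ in $L^2(\mu_{\cR g})$. Let $g$ run through a countable set whose image is dense in $\cK_0$. By a diagonal argument, a subsequence of $\wh f_n$ tends to zero outside a set whose spectral projection vanishes on $\cK_0$. By containment, that projection also vanishes on $\cH_0$.

On the other hand, $f_n*g=g*f_n\to g*f$, so $\wh f_n$ converges in $L^2(\mu_g)$. Its limit must be zero. Hence $g*f=0$ for all $g\in\mathcal B$. This forces $f=0$, by density of $\cD$ in case (a) and by an approximate identity in case (b).
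\end{proof}

The theorem does not extend to all dual pairs, even when $K$ is finite and $\cR$ is bounded.

\begin{example}[A counterexample]
The group $\Gamma={\rm PSL}(2,\mathbb Z)$ acts on the trivalent tree, with edge stabilizer $K$ of order two and vertex stabilizer $H$ of order three. Let $A$ be the $ax+b$ group and $G=\Gamma\times A$. The Radon transform from $G/K$ to $G/H$ is
\[
\cR f(v,\alpha)=\sum_{e\ni v}f(e,\alpha).
\]
It is bounded on $L^2$, and it is injective on $C_c(G/K)$ because every finite non-empty set of edges has a leaf. However, for a fixed edge $e_0$ and any $\phi\in L^2(A)$, it annihilates the square-integrable function $(-1/2)^{\operatorname{dist}(e,e_0)}\phi(\alpha)$. So \eqref{invclos} fails.

Both $\pi$ and $\hat\pi|_{\cK}$ have the form $\sigma\otimes L_A$. Here $L$ denotes the left regular representation and $\sigma$ is a non-zero subrepresentation of $L_\Gamma$. Since the non-trivial conjugacy classes of $\Gamma$ are infinite, $L_\Gamma$ is a factor representation, so $\infty\cdot\sigma\simeq\infty\cdot L_\Gamma$. Since $L_A\simeq\infty\cdot L_A$, the representations $\pi$ and $\hat\pi|_\cK$ are equivalent.
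\end{example}

\appendix
\section{Proof of Lemma~\ref{basic}}

(i) Let $\mathfrak h$ and $\mathfrak k_1$ be the Lie algebras of $H$ and $K_1$. Put $\mathfrak l=\mathfrak h\cap\R^d$, and let $\mathfrak q$ be the image of $\mathfrak h$ in $\mathfrak k_1$. If $(b,k)\in H$, then $k\mathfrak l=\mathfrak l$ and $\operatorname{Ad}(k)\mathfrak q=\mathfrak q$. By continuity these identities hold for all $k\in K_1$. Hence
\[
\beta(k)=\bigl|\det k|_{\R^d/\mathfrak l}\bigr|\cdot\bigl|\det\operatorname{Ad}(k)|_{\mathfrak k_1/\mathfrak q}\bigr|
\]
is a positive character of $K_1$.

The tangent space of $Z$ at the origin is an extension of $\mathfrak k_1/\mathfrak q$ by $\R^d/\mathfrak l$. So the determinant of $(b,k)\in H$ on it has modulus $\beta(k)$. Fix a density at the origin. For $g=(b,k)\in G_1$, define the density at $gH$ as $\beta(k)$ times its image under $g$. This does not depend on the representative $g$, and it gives the required measure.

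(ii) Since $\Lambda$ is non-decreasing and at least one, $\Lambda(s+t)\le\Lambda(2s)\Lambda(2t)$. Together with $L^1*L^2\subset L^2$, this gives the stability properties of $\cT$.

Fix $k\in K_1$ and $r>0$. The set $\{x:|x'-kx|\le r\}$ is covered by at most $C$ unit balls whose centres have norm at most $c+c|x'|$, where $C$ and $c$ depend only on $k$ and $r$. Therefore, for $f\in\cT$,
\[
\int_{|b|\le r}\int|f(b+kx)|\,\D m(x)\,\D b\le C\Lambda(2c)\int|f(x')|\Lambda(2c|x'|)\,\D x'<+\infty .
\]
So $\cR_1|f|$ is finite almost everywhere, and $\cR_1f$ depends only on the class of $f$. Applying this to $|\varphi|*|f|\in\cT$ justifies the use of Fubini's theorem, which gives $\cR_1(\varphi*f)=\varphi*\cR_1f$. \qed

\end{document}
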